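\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath,cite,hyperref}

\newcommand\bra[1]{{\langle#1|}}
\newcommand\ket[1]{{|#1\rangle}}
\newcommand\bbra[1]{{\langle\!\langle#1|}}
\newcommand\kket[1]{{|#1\rangle\!\rangle}}
\newcommand\x{\mathbf{x}}
\newcommand\one{\mathbf{1}}
\newcommand\n{\mathsf{n}}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\title{\sffamily Matrix product formula for Koornwinder polynomials of arbitrary shape and the multi-species open ASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a matrix product formula for the symmetric Koornwinder polynomial of every partition, and for all open boundary ASEP polynomials, with all six parameters free. The operators, boundary vectors and normalisation are explicit. A specialisation yields the stationary state of the open ASEP with any number of species. We then study the conjecture of Finn and Vanicat, which expresses the generating function of the cumulants of the current as a limit of Koornwinder polynomials. For generic rates we prove it on an interval of fugacities around $1$, and hence for every cumulant. We also show that it does not hold for all positive fugacities.
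\end{abstract}

\section{Introduction}

The stationary weights of the asymmetric simple exclusion process (ASEP) with open boundaries are matrix elements of a product of operators, one for each site \cite{DEHP}. On a ring, the same holds for any number of species, with operators built from tensor products of deformed oscillators \cite{PEM}. Cantini, de Gier and Wheeler \cite{CdGW} inserted spectral parameters and a twist into this solution, and obtained a matrix product formula for every Macdonald polynomial.

For the open system the relevant polynomials are those of Koornwinder \cite{Cantini,CGdGW}, and the corresponding formula has been available for two families of partitions. Finn and Vanicat \cite{FV} treated the rectangles $(m^N)$, where $N$ is the number of variables. Single columns correspond to the two-species process solved by Uchiyama \cite{Uchiyama}; see \cite{Cantini} and the tableau formula of Corteel, Mandelshtam and Williams \cite{CMW}. For more species, Mandelshtam and Valencia-Porras \cite{MV} recently described the stationary state by multiline queues, in the totally asymmetric case with unit boundary rates. The matrix product solution of \cite{FRV} concerns different boundary conditions. General Koornwinder polynomials do have explicit formulas of other kinds, by branching \cite{vDE}, alcove walks \cite{OS} and set-valued tableaux \cite{CGR}, but to our knowledge no matrix product form was known.

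The aim of this paper is to construct one for every partition (Theorem~\ref{thm:main}). As on the ring \cite{PEM,CdGW}, we add one species at a time. The difficulty lies in finding the boundary vectors. We deal with it by letting the exchange relations depend on two orderings of the species. A new species can then be brought into position by exchanging neighbours in one of the orderings, and each exchange needs a boundary vector in only one or two Fock spaces.

Finn and Vanicat also conjectured that a large $m$ limit of the rectangular polynomials governs the fluctuations of the current. We prove this on an interval of fugacities (Theorem~\ref{thm:limit}), show that the interval cannot be enlarged for an open set of rates (Proposition~\ref{prop:sharp}), and give counterexamples to the unrestricted statement for all asymmetric rates (Theorem~\ref{thm:false}).

The remainder of this introduction fixes notation and states the results we quote. Section~\ref{sec:moves} introduces the exchange relations and the moves that preserve them. In section~\ref{sec:mp} we combine the moves into the matrix product solution, and deduce the stationary state. Section~\ref{sec:current} is devoted to the current.

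\subsection{The multi-species open ASEP}

Fix a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_N\ge0)$. A configuration of the process of \cite{CGdGW} is a signed permutation $\mu$ of $\lambda$. Neighbours with $\mu_i>\mu_{i+1}$ are exchanged at rate $p$, and those with $\mu_i<\mu_{i+1}$ at rate $q$. For $j>0$, the first site changes from $-j$ to $j$ at rate $\alpha$ and back at rate $\gamma$. The last site changes from $j$ to $-j$ at rate $\beta$ and back at rate $\delta$. All rates are positive, so the process is irreducible. We denote its transition matrix by $M$, and set
\begin{equation}\label{eq:rates}
t=\frac pq,\quad t_0=\frac\alpha\gamma,\quad t_N=\frac\beta\delta,\quad
1-t_0-\sigma_0=\frac{q-p}{\gamma},\quad 1-t_N-\sigma_N=\frac{q-p}{\delta}.
\end{equation}

For $\lambda=(m^N)$ this is the usual open ASEP, with $m$ a particle and $-m$ a hole. In that case let $M(\xi)$ be obtained by replacing the off-diagonal terms $\alpha,\gamma$ of $M$ with $\xi\alpha,\xi^{-1}\gamma$. Its Perron--Frobenius eigenvalue $\Lambda_0(\xi)$, expanded in $\ln\xi$, generates the cumulants of the current.

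\subsection{Koornwinder polynomials}

For $i=0,N$ write $t_i=-c_id_i$ and $\sigma_i=c_i+d_i$. We use Koornwinder polynomials with base $s$, coupling $t$ and Askey--Wilson parameters $(s^{1/2}c_0,s^{1/2}d_0,c_N,d_N)$. Unless specialised, the parameters are indeterminates, and $\mathbb K=\mathbb C(t,c_0,d_0,c_N,d_N)$.

On Laurent polynomials in $\x=(x_1,\dots,x_N)$, let $s_i$ exchange $x_i$ and $x_{i+1}$ for $0<i<N$, and let $s_0:x_1\to s/x_1$ and $s_N:x_N\to1/x_N$. The group $W_0$ is generated by $s_1,\dots,s_N$. On configurations, $s_i$ exchanges two entries, while $s_0$ and $s_N$ change the sign of the first and last entry. The Noumi operators are
\begin{align*}
T_0&=t_0-\frac{x_1^2-s^{1/2}\sigma_0x_1-st_0}{x_1^2-s}(1-s_0),\\
T_i&=t-\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(1-s_i),\qquad 0<i<N,\\
T_N&=t_N+\frac{1-\sigma_Nx_N-t_Nx_N^2}{x_N^2-1}(1-s_N).
\end{align*}
They satisfy $(T_i-t_i)(T_i+1)=0$, where $t_i=t$ for $0<i<N$, and they are $t_i^{1/2}$ times the operators of \cite{FV}. Put
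\[
Y_i=T_i\cdots T_{N-1}T_NT_{N-1}\cdots T_1T_0T_1^{-1}\cdots T_{i-1}^{-1},\qquad 1\le i\le N.
\]

\begin{theorem}[\cite{Sahi,Stokman,Macdonald}]\label{thm:known}
The non-symmetric Koornwinder polynomials $E_\nu$, $\nu\in\mathbb Z^N$, form a basis of the Laurent polynomials, with the following properties.
\begin{enumerate}
\item[(a)] The coefficient of $\x^\nu$ in $E_\nu$ is $1$. Moreover $E_\nu$ is an eigenfunction of each $Y_i$, with eigenvalue $s^{\nu_i}$ times a Laurent monomial in $t,t_0,t_N$.
\item[(b)] If $1\le i\le N$ and $s_i\nu=\nu$, then $T_iE_\nu=t_iE_\nu$.
\item[(c)] The span of the $E_\nu$, $\nu\in W_0\lambda$, is stable under the $T_i$. The symmetric Koornwinder polynomial $P_\lambda$ is its only $W_0$-invariant element in which $\x^\lambda$ has coefficient $1$.
\end{enumerate}
\end{theorem}

\subsection{$q$KZ equations}

For a family $(\psi_\mu)_{\mu\in W_0\lambda}$, the $q$KZ equations read, with $0<i<N$,
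\begin{equation}\label{eq:qKZ}
\begin{aligned}
T_0\psi_\mu&=s^{\mu_1}\psi_{s_0\mu}&&(\mu_1<0),&\qquad T_0\psi_\mu&=t_0\psi_\mu&&(\mu_1=0),\\
T_i\psi_\mu&=\psi_{s_i\mu}&&(\mu_i>\mu_{i+1}),& T_i\psi_\mu&=t\psi_\mu&&(\mu_i=\mu_{i+1}),\\
T_N\psi_\mu&=\psi_{s_N\mu}&&(\mu_N>0),& T_N\psi_\mu&=t_N\psi_\mu&&(\mu_N=0).
\end{aligned}
\end{equation}
A solution is determined by $\psi_{-\lambda}$. The members of the solution with $\psi_{-\lambda}=E_{-\lambda}$ are the \emph{open boundary ASEP polynomials} \cite{CGdGW,CMW}.

\section{Exchange relations with two orders}\label{sec:moves}

\subsection{Admissible systems}

It is convenient to have two copies of the species $0$. We use the ordered set of \emph{colours}
\[
\mathcal C_r=\{-r<\dots<-1<0^-<0^+<1<\dots<r\},
\]
with $-0^\pm=0^\mp$. In exponents and absolute values, $0^\pm$ counts as $0$. We write $[\,\cdot\,]$ for the indicator of a statement, and $e(j)=[j<-j]$.

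Let $T$ be the bulk Noumi operator in two variables $(x,y)$. Let $\iota:x\to1/x$ and
\[
K=\tau+\frac{1-\sigma x-\tau x^2}{x^2-1}(1-\iota),
\]
where $(\tau,\sigma)$ takes one of two values:
\begin{equation}\label{eq:sides}
\text{right: }(\tau,\sigma)=(t_N,\sigma_N),\qquad
\text{left: }(\tau,\sigma)=(1/t_0,-\sigma_0/t_0).
\end{equation}
On the right, $K=T_N$ with $x=x_N$. On the left, $K=T_0^{-1}$ with $x=s^{-1/2}x_1$. Put $\widehat T=tT^{-1}=T+1-t$ and $\widehat K=\tau K^{-1}=K+1-\tau$. The definitions give
\begin{equation}\label{eq:shift}
T(xF)=y\,\widehat TF,\qquad K(xg)=x^{-1}\widehat Kg-\sigma g .
\end{equation}

\begin{definition}
Let $\prec$ be a second total order on $\mathcal C_r$, reversed by $j\mapsto-j$. Operators $A_j(x)$, $j\in\mathcal C_r$, and vectors $\bbra W$, $\kket V$ form an admissible system for $\prec$ if the products $F_{ij}=A_i(x)A_j(y)$ satisfy
\begin{equation}\label{eq:ZF}
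TF_{ii}=tF_{ii},\qquad TF_{ij}=t^{[i<j]}F_{ji}\quad(i\succ j),
\end{equation}
and if
\begin{equation}\label{eq:GZ}
Kg_j=\tau^{e(j)}g_{-j}\quad(j\succ-j)
\end{equation}
holds for $g_j=A_j(x)\kket V$ with the right parameters, and for $g_j=\bbra WA_j(x)$ with the left parameters.
\end{definition}

When the two orders agree, these are the usual Zamolodchikov--Faddeev and Ghoshal--Zamolodchikov relations. The relations between different colours can equivalently be written
\begin{equation}\label{eq:hat}
\widehat TF_{ij}=t^{[i<j]}F_{ji}\quad(i\prec j),\qquad
\widehat Kg_j=\tau^{e(j)}g_{-j}\quad(j\prec-j).
\end{equation}

\subsection{Oscillators and boundary vectors}

On the Fock space with basis $\kket n$, $n\ge0$, let
\[
a\kket n=(1-t^n)\kket{n-1},\quad a^\dagger\kket n=\kket{n+1},\quad
\n\kket n=n\kket n,\quad k=t^{\n},\quad S=s^{\n/2}.
\]
Thus $aa^\dagger-ta^\dagger a=1-t$, $ak=tka$ and $ka^\dagger=ta^\dagger k$. Write $(z)_n=\prod_{i=0}^{n-1}(1-zt^i)$, with several arguments denoting a product, and $h_n(x,y)=\sum_i\frac{(t)_n}{(t)_i(t)_{n-i}}x^iy^{n-i}$. We use the formal vectors
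\[
\bbra w=\sum_nh_n(-c_0,-d_0)\bbra n,\qquad
\kket v=\sum_n\frac{h_n(-c_N,-d_N)}{(t)_n}\kket n,
\]
and the vectors $\bbra{\widetilde w}$, $\kket{\widetilde v}$ obtained on replacing $(c_i,d_i)$ by $(-1,t_i)$. These come from \cite{Sandow,GLMV,Lazarescu} and were used in \cite{FV}. We also need, for $e=0,1$, vectors in a product of two Fock spaces:
\[
\bbra{w_e}=\sum_n(t)_n\big(t_0^nt^{-n(n+1)/2}\big)^e\bbra{n,n},\qquad
\kket{v_e}=\sum_n\frac{\big(t_N^nt^{n(n-1)/2}\big)^e}{(t)_n}\kket{n,n}.
\]

Given such a pair of vectors, $B\equiv C$ means that $B-C$ annihilates both, each with its own parameters \eqref{eq:sides}. Comparing coefficients, and using $h_{n+1}=(x+y)h_n-xy(1-t^n)h_{n-1}$, we find
\begin{align}
w,v:&\qquad a\equiv\tau a^\dagger-\sigma,\label{eq:v}\\
\widetilde w,\widetilde v:&\qquad a\equiv\tau a^\dagger+1-\tau,\label{eq:vt}\\
w_e,v_e:&\qquad k_1\equiv k_2,\quad a_1\equiv(\tau k_1)^ea_2^\dagger,\quad a_2\equiv(\tau k_2)^ea_1^\dagger.\label{eq:ve}
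\end{align}
The $t$-Mehler formula
\[
\sum_nh_n(x,y)h_n(u,v)\frac{z^n}{(t)_n}=\frac{(xyuvz^2)_\infty}{(xuz,xvz,yuz,yvz)_\infty}
\]
and the geometric series give the pairings, as power series in $z$ over $\mathbb K$:
\begin{equation}\label{eq:pairings}
\begin{aligned}
\omega(z)&:=\bbra wz^{\n}\kket v=\frac{(t_0t_Nz^2)_\infty}{(c_0c_Nz,c_0d_Nz,d_0c_Nz,d_0d_Nz)_\infty},\\
\widetilde\omega(z)&:=\bbra{\widetilde w}z^{\n}\kket{\widetilde v}=\frac{(t_0t_Nz^2)_\infty}{(z,-t_0z,-t_Nz,t_0t_Nz)_\infty},\\
&\phantom{:=}\ \bbra{w_e}z^{\n_1}\kket{v_e}=\frac1{1-z(t_0t_N/t)^e}.
\end{aligned}
\end{equation}

\subsection{Elementary moves}

For colours $i<j$, take a new oscillator, commuting with all the $A_l$, and define $A'=G_{ij}A$ by
\[
A'_i=A_i+aA_j,\qquad A'_j=a^\dagger A_i+A_j,\qquad A'_l=k^{[i<l<j]}A_l\quad(l\ne i,j).
\]
These matrices are a variant of Soibelman's elementary representations of quantised function algebras \cite{Soibelman}.

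\begin{lemma}\label{lem:bulk}
Let $A$ satisfy \eqref{eq:ZF} for an arbitrary total order $\prec$.
\begin{enumerate}
\item[(i)] If $i<j$ and $i$ immediately precedes $j$ in $\prec$, then $G_{ij}A$ satisfies \eqref{eq:ZF} for the order with $i$ and $j$ interchanged.
\item[(ii)] The relations are preserved on multiplying the operator of the first colour by $x$ and making that colour last. They are also preserved by the inverse operation.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we have $TF_{ji}=F_{ij}$ and $TF_{ij}=tF_{ji}+(t-1)F_{ij}$. So $T$ acts as $t$ on $F_{ii}$, $F_{jj}$ and $F_{ij}+F_{ji}$, of which $F'_{ii}$ and $F'_{jj}$ are combinations. Next,
\[
F'_{ij}=a^\dagger F_{ii}+F_{ij}+aa^\dagger F_{ji}+aF_{jj},\qquad
F'_{ji}=a^\dagger F_{ii}+a^\dagger aF_{ij}+F_{ji}+aF_{jj},
\]
so that $TF'_{ij}-tF'_{ji}=(aa^\dagger-ta^\dagger a-1+t)F_{ij}=0$.

For $l\ne i,j$, let $T^*=T$ if $l\succ i,j$, and $T^*=\widehat T$ otherwise. With $b=[i<l<j]=[l<j]-[l<i]$,
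\begin{align*}
T^*F'_{li}&=t^{[l<i]}\big(k^bF_{il}+t^bk^baF_{jl}\big)=t^{[l<i]}F'_{il},\\
T^*F'_{lj}&=t^{[l<j]}\big(t^{-b}k^ba^\dagger F_{il}+k^bF_{jl}\big)=t^{[l<j]}F'_{jl}.
\end{align*}
The relations involving neither $i$ nor $j$ are multiplied by a power of $k$. Part (ii) follows from \eqref{eq:hat}, the first identity in \eqref{eq:shift}, and the fact that $T$ commutes with $xy$.
\end{proof}

To preserve the boundary relations as well, we apply these moves symmetrically. On $\mathcal C_\rho$, set
\[
H_j=G_{j,\rho}\,G_{-\rho,-j}\quad(j\ne\pm\rho),\qquad \widetilde G=G_{-\rho,\rho},
\]
where the left and right factors of $H_j$ use oscillators $1$ and $2$. Define $A'=G(x)A$ by
\[
A'_{-\rho}=x^{-1}A_{-\rho}+aA_\rho,\qquad A'_\rho=a^\dagger A_{-\rho}+xA_\rho,\qquad A'_l=kA_l\quad(l\ne\pm\rho).
\]
Finally, let $\Delta$ extend a family from $\mathcal C_{\rho-1}$ to $\mathcal C_\rho$ by $A_{\pm\rho}=A_{\pm(\rho-1)}$. For $\rho=1$, the colour $\pm(\rho-1)$ means $0^\pm$.

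\begin{proposition}\label{prop:moves}
Each of the following moves takes admissible systems to admissible systems. The boundary vectors are tensored with the pair indicated.
\begin{enumerate}
\item[(a)] Apply $\Delta$. Insert $\rho$ just before $\rho-1$, and $-\rho$ just after $-(\rho-1)$, in $\prec$.
\item[(b)] If $j\ne-\rho$ immediately precedes $\rho$, apply $H_j$ with $w_{e(j)},v_{e(j)}$. Interchange $j$ with $\rho$, and $-\rho$ with $-j$.
\item[(c)] If $-\rho$ immediately precedes $\rho$, apply $\widetilde G$ with $\widetilde w,\widetilde v$. Interchange $\rho$ with $-\rho$.
\item[(d)] If $\rho$ is the first colour, apply $G(x)$ with $w,v$. Interchange $\rho$ with $-\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (a), each new colour is adjacent to its original in both orders and inherits its relations. The two orders disagree on such a pair, so their mutual relation is $TF_{ii}=tF_{ii}$.

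In (b) and (c), the bulk relations follow from Lemma~\ref{lem:bulk}. They do so in (d) too, since $G(x)$ consists of dividing $A_{-\rho}$ by $x$, applying $G_{-\rho,\rho}$, and multiplying $A_\rho$ by $x$. It remains to check \eqref{eq:GZ}. If $\pm l$ are not moved, then $g_l$ and $g_{-l}$ are multiplied by the same factor, because $k_1\equiv k_2$. So only the moved colours need attention.

(b) Put $e=e(j)$. Then
\begin{align*}
g'_j&=k_2^eg_j+a_1g_\rho,& g'_\rho&=a_1^\dagger k_2^eg_j+g_\rho,\\
g'_{-j}&=k_1^e(g_{-j}+a_2^\dagger g_{-\rho}),& g'_{-\rho}&=a_2g_{-j}+g_{-\rho}.
\end{align*}
The colours $j$ and $\rho$ lie in the same half of $\prec$, before and after the move. Let $K^*=K$ if it is the upper half, and $K^*=\widehat K$ otherwise. By \eqref{eq:GZ}, \eqref{eq:hat} and \eqref{eq:ve},
\[
K^*g'_\rho=(\tau k_2)^ea_1^\dagger g_{-j}+g_{-\rho}\equiv g'_{-\rho},\qquad
K^*g'_j=(\tau k_2)^eg_{-j}+a_1g_{-\rho}\equiv\tau^eg'_{-j}.
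\]

(c) Here $Kg_\rho=g_{-\rho}$ and $Kg_{-\rho}=(\tau-1)g_{-\rho}+\tau g_\rho$. By \eqref{eq:vt},
\[
Kg'_{-\rho}=(a+\tau-1)g_{-\rho}+\tau g_\rho\equiv\tau g'_\rho .
\]

(d) Here $Kg_{-\rho}=\tau g_\rho$ and $\widehat Kg_\rho=g_{-\rho}$. By \eqref{eq:shift} and \eqref{eq:v},
\[
Kg'_\rho=(\tau a^\dagger-\sigma)g_\rho+x^{-1}g_{-\rho}\equiv g'_{-\rho}.\qedhere
\]
\end{proof}

\section{Matrix product solution}\label{sec:mp}

\subsection{Construction of the operators}

Define the \emph{layers} $L^{(1)}(x)=G(x)\Delta$ and, for $\rho\ge2$,
\begin{equation}\label{eq:L}
L^{(\rho)}(x)=G(x)\,\big(H_{-(\rho-1)}\cdots H_{-1}H_{0^+}\big)\,\widetilde G\,\big(H_{0^-}H_1\cdots H_{\rho-2}\big)\,\Delta .
\end{equation}
The rows of $L^{(\rho)}$ are indexed by $\mathcal C_\rho$ and its columns by $\mathcal C_{\rho-1}$. For $r\ge1$, set
\begin{equation}\label{eq:A}
\big(A_j(x)\big)_{j\in\mathcal C_r}=L^{(r)}(x)\cdots L^{(1)}(x)\begin{pmatrix}1\\1\end{pmatrix}.
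\end{equation}
Every factor has its own oscillators, which makes $2r^2+2r-3$ in all. Let $\bbra W$, $\mathbb S$ and $\kket V$ be the tensor products, over all factors, of the entries in the following table.
\[
\begin{array}{c|ccc}
\text{factor of }L^{(\rho)}&\bbra W&\mathbb S&\kket V\\\hline
G(x)&\bbra w&S^{2\rho-1}&\kket v\\
\widetilde G&\bbra{\widetilde w}&S^{2\rho-2}&\kket{\widetilde v}\\
H_j&\bbra{w_{e(j)}}&S^{\rho-1-j}\otimes S^{\rho-1-j}&\kket{v_{e(j)}}
\end{array}
\]
These objects depend on $r$, but not on $N$ or on a partition. For $\kappa\in\mathcal C_r^N$ put
\[
f_\kappa(\x)=\bbra W\,\mathbb S\,A_{\kappa_1}(x_1)\cdots A_{\kappa_N}(x_N)\kket V .
\]
All the exponents of $S$ are positive, so $f_\kappa$ is a well-defined Laurent polynomial with coefficients in $\mathbb K[[s^{1/2}]]$.

\begin{proposition}\label{prop:f}
Let $\prec$ agree with $<$, except that $0^+\prec0^-$. Then, with $0<i<N$,
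\begin{equation}\label{eq:f}
\begin{aligned}
T_0f_\kappa&=s^{\kappa_1}t_0^{e(-\kappa_1)}f_{s_0\kappa}&&(\kappa_1\prec-\kappa_1),\\
T_if_\kappa&=t^{[\kappa_i\le\kappa_{i+1}]}f_{s_i\kappa}&&(\kappa_i\succeq\kappa_{i+1}),\\
T_Nf_\kappa&=t_N^{e(\kappa_N)}f_{s_N\kappa}&&(\kappa_N\succ-\kappa_N).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
The scalars $A_{0^\pm}=1$ are admissible for $0^+\prec0^-$, as $T1=t$ and $K1=\tau$. Read $L^{(\rho)}$ from right to left. The factor $\Delta$ inserts $\rho$ just before $\rho-1$. If $\rho\ge2$, the next factors carry $\rho$ past
\[
\rho-2,\ \dots,\ 1,\ 0^-,\ -\rho,\ 0^+,\ -1,\ \dots,\ -(\rho-1).
\]
Now $\rho$ is first, and $G(x)$ makes it last. By Proposition~\ref{prop:moves} and induction, \eqref{eq:A} is admissible for $\prec$. This gives the last two relations.

Give $x$ degree $1$ and $k$ degree $0$. For an oscillator carrying $S^b$, give $a^\dagger$ degree $b$ and $a$ degree $-b$. Within layer $\rho$, the operator of each colour $j\ne\pm\rho$ stays homogeneous of degree $j$. Those of the colours $\pm\rho$ have degree $\pm(\rho-1)$ before $G(x)$, and $\pm\rho$ after it. Hence
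\[
\mathbb SA_j(x)=s^{j/2}A_j(s^{-1/2}x)\,\mathbb S .
\]
The first relation now follows from \eqref{eq:GZ} on the left, where $K=T_0^{-1}$.
\end{proof}

\subsection{Normalisation}

Let $\lambda_1\le r$ and $\ell_\rho=\#\{i:\lambda_i\ge\rho\}$, so that $\ell_0=N$. With $\omega$ and $\widetilde\omega$ as in \eqref{eq:pairings}, define
\begin{equation}\label{eq:Omega}
\begin{aligned}
\Omega_\lambda={}&\prod_{\rho=1}^r\omega\big(s^{\rho-1/2}t^{N-\ell_\rho}\big)\\
&\times\prod_{\rho=2}^r\frac{\widetilde\omega\big(s^{\rho-1}t^{N-\ell_\rho}\big)}
{\prod_{i=1}^{\rho-1}\big(1-s^{\rho-i}t^{\ell_i-\ell_\rho}\big)\prod_{i=0}^{\rho-1}\big(1-t_0t_Ns^{\rho-1+i}t^{2N-1-\ell_i-\ell_\rho}\big)} .
\end{aligned}
\end{equation}
This series has constant term $1$, so it is non-zero. Write $\bar\kappa\in\mathbb Z^N$ for $\kappa$ with the signs of its zeros forgotten.

\begin{lemma}\label{lem:leading}
Let $\bar\kappa\in W_0\lambda$. The coefficient of $\x^{-\lambda}$ in $f_\kappa$ is $\Omega_\lambda$ if $\bar\kappa=-\lambda$, and is zero otherwise.
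\end{lemma}

\begin{proof}
Expanding \eqref{eq:A} writes $f_\kappa$ as a finite sum over \emph{histories}. A history records the colour of each site between consecutive factors, read from right to left, and ends in $\kappa$. Its weight is a product of matrix elements, one for each factor.

An entry of $H_j$ that takes a site from $\pm j$ to $\pm\rho$ raises $\n_1-\n_2$ by one, and an entry doing the reverse lowers it by one. Since $w_e$ and $v_e$ are supported on $\n_1=\n_2$, in a history of non-zero weight $H_j$ preserves the multiset of absolute values of the colours. So do $G(x)$ and $\widetilde G$. Working back from $\kappa$, we see that exactly $\ell_\rho$ sites have colour $\pm\rho$ at each stage of layer $\rho$ after $\Delta$.

In layer $\rho$, a power of $x_i$ can only come from $G(x_i)$, at one of these $\ell_\rho$ sites. Since $\sum_{\rho\ge1}\ell_\rho=\sum_i\lambda_i$, the monomial $\x^{-\lambda}$ requires each of them to contribute $x_i^{-1}$. Each therefore has colour $-\rho$ on both sides of $G$. Let $I_\rho$ be the set of these sites. Then
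\[
\sum_\rho\sum_{i\in I_\rho}i=\sum_ii\lambda_i=\sum_\rho(1+\dots+\ell_\rho),
\]
which forces $I_\rho=\{1,\dots,\ell_\rho\}$ for all $\rho$.

We claim that a site of $I_\rho$ has colour $-\rho$ throughout layer $\rho$. This is clear for $\rho=1$. For $\rho\ge2$ the site belongs to $I_{\rho-1}$, so just after $\Delta$ its colour is $-\rho$ or $-(\rho-1)$. Put $J=\{0^+,-1,\dots,-(\rho-1)\}$. The factors $H_j$ before $\widetilde G$ do not allow it to leave $J\cup\{-\rho\}$, and those after $\widetilde G$ do not allow it to leave $J\cup\{\rho\}$. It must therefore have colour $-\rho$ on both sides of $\widetilde G$. Within each bracket of \eqref{eq:L}, a colour other than $\pm\rho$ can be entered or left in at most one factor, so a departure from $-\rho$ cannot be undone. The colour $-(\rho-1)$ cannot be left at all before $\widetilde G$. This proves the claim.

The other sites then never have colour $\pm\rho$ in layer $\rho$, so they keep their colours. There is thus no contributing history unless $\bar\kappa=-\lambda$, and in that case there is exactly one.

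Its matrix elements involve only $S$ and $k$. The number of factors $k$ is $N-\ell_\rho$ in $G(x)$ and in $\widetilde G$. In $H_j$ it is $\ell_{j+1}-\ell_\rho$ if $e(j)=0$, one for each site of absolute colour strictly between $j$ and $\rho$. If $e(j)=1$ and $|j|=i$, it is $2(N-\ell_i)+(\ell_i-\ell_\rho)$. Substituting in \eqref{eq:pairings} gives \eqref{eq:Omega}.
\end{proof}

\subsection{Koornwinder polynomials of arbitrary shape}

\begin{theorem}\label{thm:main}
Let $\lambda$ be any partition with at most $N$ parts and $\lambda_1\le r$. For $\mu\in W_0\lambda$ put
\begin{equation}\label{eq:main}
\psi_\mu(\x)=\frac1{\Omega_\lambda}\bbra W\,\mathbb S\,A_{\mu_1}(x_1)\cdots A_{\mu_N}(x_N)\kket V,
\end{equation}
where each $A_0$ may be read as either $A_{0^+}$ or $A_{0^-}$. The result does not depend on these choices, and the $\psi_\mu$ are the open boundary ASEP polynomials. They solve \eqref{eq:qKZ}, and
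\[
E_{-\lambda}=\psi_{-\lambda},\qquad P_\lambda=\sum_{\mu\in W_0\lambda}\psi_\mu .
\]
\end{theorem}

\begin{proof}
We work over the field $\mathbb K((s^{1/2}))$. Let $\kappa^\circ$ be $-\lambda$ with all zeros read as $0^+$. Its entries increase weakly for $\prec$ and lie in the lower half. Apply $Y_i$ to $f_{\kappa^\circ}$, one generator at a time, using \eqref{eq:f}. The $i$th entry moves to the left end, changes sign, moves to the right end, changes sign again, and returns to its place. The accumulated factor is $s^{-\lambda_i}$ times a monomial in $t,t_0,t_N$. By Theorem~\ref{thm:known}(a), $f_{\kappa^\circ}$ is a multiple of $E_{-\lambda}$, and Lemma~\ref{lem:leading} gives $f_{\kappa^\circ}=\Omega_\lambda E_{-\lambda}$.

Group the $\kappa$ into classes according to $\bar\kappa$. For $1\le i\le N$, the relations \eqref{eq:f} give $f_{s_i\kappa}=(T_i/t_i)^{\pm1}f_\kappa$ if $s_i\bar\kappa=\bar\kappa$. Otherwise they give $f_{s_i\kappa}=T_i^{\pm1}f_\kappa$, with a sign depending only on $\bar\kappa$. The class of $\kappa^\circ$ is connected by moves of the first kind, so $f$ is constant on it by Theorem~\ref{thm:known}(b). Moves of the second kind carry this property to every class. Hence \eqref{eq:main} is unambiguous, and \eqref{eq:f} reduces to \eqref{eq:qKZ}.

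Each $\psi_\mu$ is obtained from $E_{-\lambda}$ by Hecke operators, so $\sum_\mu\psi_\mu$ lies in the space of Theorem~\ref{thm:known}(c). For $1\le i\le N$, this sum splits into terms with $T_i\psi_\mu=t_i\psi_\mu$ and pairs $(1+T_i)\psi_\mu$. So $T_i$ acts on it as $t_i$, which means that it is $s_i$-invariant. By Lemma~\ref{lem:leading}, its coefficient of $\x^{-\lambda}$, and hence of $\x^\lambda$, is $1$. It is therefore $P_\lambda$.
\end{proof}

\begin{example}
For $r=1$ we find $A_{-1}=x^{-1}+a$, $A_0=k$ and $A_1=x+a^\dagger$, which is the two-species solution \cite{Uchiyama} with spectral parameters. For $\lambda=(m^N)$, every site has colour $\pm\rho$ in layer $\rho$. The $H_j$ then contribute scalars that cancel against $\Omega_\lambda$, and we recover Theorems 3.8 and 3.14 of \cite{FV}.
\end{example}

\begin{example}
Take $\lambda=(2,0)$ and read $0$ as $0^+$. The coefficient of $x_1x_2$ in $\psi_{(2,0)}$ comes from one history, in which the two sites exchange colours at $H_{0^+}$. It equals
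\[
(1-s)\bbra{w_0}s^{\n_1}a_1^\dagger a_1\kket{v_0}=(1-s)\sum_ns^n(1-t^n)=\frac{s(1-t)}{1-st}.
\]
In $\psi_{(0,2)}$ the operator is $a_1a_1^\dagger$, which gives $(1-t)/(1-st)$. The sum $(1+s)(1-t)/(1-st)$ is the coefficient of $x_1x_2$ in the Macdonald polynomial $P_{(2)}$, as it should be.
\end{example}

\subsection{Stationary state}

The process depends only on the relative order of the species. We may therefore assume that each of $1,\dots,r$ is a part of $\lambda$, where $r=\lambda_1$.

\begin{theorem}\label{thm:stat}
For such $\lambda$, the contribution of each history to \eqref{eq:main} is rational in the parameters and regular at $s=1$. The stationary distribution of the multi-species open ASEP is
\[
P_{\mathrm{stat}}(\mu)=\frac{\psi_\mu(\one)}{P_\lambda(\one)}\bigg|_{s=1},
\]
as an identity of rational functions of the rates.
\end{theorem}

\begin{proof}
Divide each matrix element of a history by the corresponding factor of $\Omega_\lambda$. For $G(x)$ and $\widetilde G$, move the $N-\ell_\rho$ operators $k$ to the left. Up to a monomial in $t$ and $\x$, what remains is one of the rational functions of Lemma~\ref{lem:words}.

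For $H_j$, a word in the oscillators sends $\kket{n,n}$ to $\kket{n+d,n+d}$, with $d$ fixed, times a polynomial in $t^n$. The matrix element is thus a finite combination of geometric series. If $e(j)=1$, their ratios are $t_0t_Ns^{\rho-1-j}t^b$ with $b\in\mathbb Z$. If $e(j)=0$, they are $s^{\rho-1-j}t^b$, where $b$ is at least the number $\ell_{j+1}-\ell_\rho$ of factors $k$. This number is positive because $\rho-1$ is a part of $\lambda$. So there is no pole along $s=1$.

Set $s=1$ and $\x=\one$. If $0<t<1$, $\sigma_0,\sigma_N<0$ and $t_0,t_N>0$ are small, the geometric series converge. By Lemma~\ref{lem:words}, every history then has non-negative weight. The history of Lemma~\ref{lem:leading} has weight $1$, so $P_\lambda(\one)$ is not identically zero.

The rest is the standard argument \cite{CGdGW}. At $s=1$ and $\x=\one$, with $\partial_i=\partial/\partial x_i$, equation \eqref{eq:rates} gives
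\begin{gather*}
T_0f=t_0f-\frac{q-p}\gamma\partial_1f,\qquad T_Nf=t_Nf+\frac{q-p}\delta\partial_Nf,\\
T_if=tf+\frac{q-p}q(\partial_i-\partial_{i+1})f .
\end{gather*}
Use \eqref{eq:qKZ} and the quadratic relations. The left boundary, the bond $(i,i+1)$ and the right boundary contribute to $(M\psi)_\mu$ the terms
\begin{equation}\label{eq:telescope}
-(q-p)\partial_1\psi_\mu,\qquad(q-p)(\partial_i-\partial_{i+1})\psi_\mu,\qquad(q-p)\partial_N\psi_\mu .
\end{equation}
Their sum is zero.
\end{proof}

\section{Current fluctuations and the large $m$ limit}\label{sec:current}

We now fix numerical rates with $p\ne q$, and choose $c_0,c_N>0>d_0,d_N$. Let $\ket{\Psi^{(m)}}$ be the vector of the $\psi_\mu$ for $\lambda=(m^N)$, and let $\ket1$ be the vector with all entries $1$. Conjecture 4.1 of \cite{FV} asserts that, with $s=\xi^{1/m}$, the limits
\begin{equation}\label{eq:conj}
\ket{\Psi_0(\x;\xi)}=\lim_{m\to\infty}\frac{\ket{\Psi^{(m)}(\x)}}{P_{(m^N)}(\x)},\qquad
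F_0(\x;\xi)=\lim_{m\to\infty}\frac{\ln\xi}m\ln P_{(m^N)}(\x)
\end{equation}
exist and are regular in $\x$. No restriction on $\xi$ is stated there. From the conjecture, Finn and Vanicat derive
\begin{equation}\label{eq:cgf}
\Lambda_0(\xi)=\frac{p-q}2\,\partial_1^2F_0(\one;\xi).
\end{equation}

\subsection{Convergence}

With the notation of Appendix~\ref{app}, define the $2^N\times2^N$ matrix
\[
U(\x;z)=\left\langle\begin{pmatrix}x_1^{-1}&a\\a^\dagger&x_1\end{pmatrix}_{\!1}\cdots\begin{pmatrix}x_N^{-1}&a\\a^\dagger&x_N\end{pmatrix}_{\!N}\right\rangle_{\!z},
\]
where the subscripts on the matrices label the sites. Let $\widetilde U(z)$ be the same matrix at $\x=\one$, formed with $\widetilde w,\widetilde v$. As in \cite{FV}, formula \eqref{eq:main} reads
\begin{equation}\label{eq:rec}
\ket{\Psi^{(1)}}=U(\x;s^{1/2})\ket1,\qquad
\ket{\Psi^{(\rho+1)}}=U(\x;s^{\rho+1/2})\,\widetilde U(s^\rho)\ket{\Psi^{(\rho)}}.
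\end{equation}
Put $Q(\x;\zeta)=U(\x;\zeta)\widetilde U(\zeta)$. At $\x=\one$ this is the transfer matrix of \cite{GLMV,Lazarescu}, and its degeneration to rank one at $\zeta=1$ is the basis of the perturbative method of those papers. In this subsection we assume the usual condition for the matrix ansatz,
\begin{equation}\label{eq:generic}
\alpha\beta p^j\ne\gamma\delta q^j,\qquad 0\le j<N .
\end{equation}

\begin{lemma}\label{lem:sign}
We have $\widetilde U(1)=\ket1\bra1$. The entries of $Q(\one;1)$ are non-zero and have a common sign $\varepsilon$.
\end{lemma}

\begin{proof}
For $z=1$ and $\sigma_i=t_i-1$, giving every word the value $1$ solves the rules \eqref{eq:rules}. By \eqref{eq:generic} and Lemma~\ref{lem:words}, this is the only solution on words of length at most $N$. So $\widetilde U(1)=\ket1\bra1$ and $Q(\one;1)=\ket\phi\bra1$, where $\ket\phi$ is $\ket{\Psi^{(1)}(\one)}$ at $s=1$.

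By \eqref{eq:telescope}, $\ket\phi$ is a multiple of the stationary distribution. Its components are the values of all products of $N$ factors $1+a$ or $1+a^\dagger$. Now
\[
\langle B(1+a)\rangle_1-t_N\langle B(1+a^\dagger)\rangle_1=\frac{q-p}\delta\langle B\rangle_1 .
\]
If $\ket\phi$ vanished, so would the values of all shorter products, contradicting $\langle1\rangle_1=1$.
\end{proof}

Let $I\subset(0,\infty)$ be the largest open interval containing $1$ on which $(t_0t_N\zeta^2)_N\ne0$ and $\varepsilon Q(\one;\zeta)$ has positive entries. For $\zeta\in I$ and $\x$ near $\one$, let $\theta(\x;\zeta)$ be the eigenvalue of $\varepsilon Q(\x;\zeta)$ of largest modulus. We take the logarithm in \eqref{eq:conj} to be that of $\varepsilon^mP_{(m^N)}$.

\begin{theorem}\label{thm:limit}
For every $\xi\in I$, both limits \eqref{eq:conj} exist uniformly on a complex neighbourhood of $\x=\one$, and
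\begin{equation}\label{eq:F0}
F_0(\x;\xi)=\int_1^\xi\ln\theta(\x;\zeta)\,\frac{d\zeta}\zeta .
\end{equation}
The vector $\ket{\Psi_0(\one;\xi)}$ is the Perron--Frobenius eigenvector of $M(\xi)$, and \eqref{eq:cgf} holds. In particular, \eqref{eq:cgf} gives all the cumulants of the current.
\end{theorem}

\begin{proof}
Let $\zeta$ range over the closed segment from $1$ to $\xi$, and $\x$ over a small closed polydisc about $\one$. By the Perron--Frobenius theorem and compactness, $\theta$ is simple and strictly dominant, with positive real part. It is analytic, as are its spectral projector $\Pi$ and its eigenvector $u$, normalised by $\bra1u=1$. The entries of $u(\one;\zeta)$ are positive.

Put $R=\varepsilon Q/\theta-\Pi$. By compactness, there are $\eta<1$ and $n_0$ with $|R^{n_0}|\le\eta^{n_0}$ throughout. The norms $\|y\|_\zeta=\sum_{0\le n<n_0}\eta^{-n}|R^ny|$ are uniformly equivalent to $|y|$ and Lipschitz in $\zeta$. They satisfy $\|Ry\|_\zeta\le\eta\|y\|_\zeta$.

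Let $s=\xi^{1/m}$ and $\ket{\Psi^{(0)}}=u(\x;1)$. By Lemma~\ref{lem:sign}, the recursion in \eqref{eq:rec} then holds for $\rho=0$ as well. We write inductively
\[
\varepsilon^\rho\ket{\Psi^{(\rho)}}=C_\rho\big(u(\x;s^\rho)+y_\rho\big),\qquad\Pi(\x;s^\rho)y_\rho=0,
\]
starting from $C_0=1$ and $y_0=0$. The matrix applied at step $\rho<m$ is $Q(\x;s^\rho)+O(1/m)$. From one step to the next, $u$, $\Pi$ and the norm change by $O(1/m)$. So for large $m$, as long as $\|y_\rho\|_{s^\rho}\le1$,
\[
C_{\rho+1}=C_\rho\,\theta(\x;s^\rho)\big(1+O(1/m)\big),\qquad
\|y_{\rho+1}\|_{s^{\rho+1}}\le\eta\|y_\rho\|_{s^\rho}+O(1/m),
\]
with uniform constants. By induction, $y_\rho=O(1/m)$ for all $\rho\le m$. Since $P_{(m^N)}=\langle1|\Psi^{(m)}\rangle$, the first limit is $u(\x;\xi)$, and
\[
\ln\big(\varepsilon^mP_{(m^N)}\big)=\sum_{\rho=0}^{m-1}\ln\theta(\x;\xi^{\rho/m})+O(1).
\]
This Riemann sum gives \eqref{eq:F0}.

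The last step follows \cite{FV}, and is justified because holomorphic functions that converge uniformly do so with their derivatives. By $W_0$-invariance,
\[
\frac{s_0P_{(m^N)}}{P_{(m^N)}}=\frac{P_{(m^N)}(x_1/s,x_2,\dots)}{P_{(m^N)}(\x)}\longrightarrow\exp(-x_1\partial_1F_0),
\qquad\partial_1F_0(\one;\xi)=0 .
\]
Divide \eqref{eq:qKZ} by $P_{(m^N)}$ and let $m\to\infty$. Then $\Psi_0$ satisfies the equations at $s=1$, with $s^{\mu_1}$ replaced by $\xi^{-1}$ and the operator $s_0$ by $\exp(-x_1\partial_1F_0)s_0$. In the derivation of \eqref{eq:telescope}, this replaces $M$ by $M(\xi)$, and the left boundary term by $-(q-p)(\partial_1+\frac12\partial_1^2F_0)\psi_\mu$. So $\ket{\Psi_0(\one;\xi)}$ is an eigenvector of $M(\xi)$, with the right side of \eqref{eq:cgf} as eigenvalue. Its entries are positive, so this eigenvalue is $\Lambda_0(\xi)$.
\end{proof}

\subsection{Range of validity}

Below, $(z;s)_m=\prod_{i=0}^{m-1}(1-zs^i)$. We call $P_{(m^N)}$ undefined if one of its coefficients is singular at the given parameters.

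\begin{proposition}\label{prop:sharp}
Suppose that $0<\gamma-\alpha<q-p$ and $0<\delta-\beta<q-p$. Then $I=(0,\xi_*)$, where $\xi_*=\sqrt{\gamma\delta/(\alpha\beta)}$, and the conjecture holds on no larger open interval in $(0,\infty)$.
\end{proposition}

\begin{proof}
The hypotheses give $t,t_0,t_N<1$ and $\sigma_0,\sigma_N<0$. By Lemma~\ref{lem:words}, $U(\one;\zeta)$ and $\widetilde U(\zeta)$ have positive entries for $0<\zeta<\xi_*=(t_0t_N)^{-1/2}$. This identifies $I$.

For rectangles, the evaluation formula for Koornwinder polynomials \cite{vD,Sahi} reads
\[
P_{(m^N)}(c_Nt^{N-1},\dots,c_Nt,c_N)=\prod_{j=0}^{N-1}
\frac{(s^{1/2}c_0c_Nt^j,\ s^{1/2}d_0c_Nt^j,\ -t_Nt^j;s)_m}{(c_Nt^j)^m\,(t_0t_Nt^js^m;s)_m}.
\]
As $\sigma_i<0$, we have $c_i^2<t_i$, and so $c_0c_N\xi_*<1$. Take $\xi=\xi_*^b$, with $b>1$ rational and close to $1$. The numerator is then positive for every $m$. The denominator vanishes whenever $2m/b$ is an integer, so $P_{(m^N)}$ is undefined for infinitely many $m$.
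\end{proof}

These poles could be removed by changing the normalisation of $P_{(m^N)}$. The next obstruction consists of zeros in $\x$, so it cannot be removed in that way.

\begin{theorem}\label{thm:false}
Take any $N$ and any positive rates with $p\ne q$, and put $\xi_c=1/(c_0c_N)$. Let $\xi=\xi_c^{2h/l}$, where $h,l$ are integers, $l$ is odd and $2h>l>0$. For each $x_1$ in a dense subset of an interval around $1$, and all $x_2,\dots,x_N$, the value $P_{(m^N)}(\x)$ at $s=\xi^{1/m}$ is zero or undefined for infinitely many $m$. Hence $F_0(\,\cdot\,;\xi)$ exists on no neighbourhood of $\one$.
\end{theorem}

\begin{proof}
Put $b=s^{1/2}c_0$ and $c=c_N$. Recall Koornwinder's operator \cite{Koornwinder}
\[
Df=\sum_{i=1}^N\sum_\pm\varphi_i(\x^{\pm1})\big(f(\dots,s^{\pm1}x_i,\dots)-f\big).
\]
Here $\varphi_i$ is $(1-bx_i)(1-cx_i)$ times a rational function with poles only at $x_i^2=1$, $sx_i^2=1$ and $x_i=x_j^{\pm1}$. The operator preserves the $W_0$-invariant Laurent polynomials. Its eigenfunctions are the $P_\lambda$, and the eigenvalues are distinct when $s$, $t$ and $t_0t_N$ are generic.

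Suppose that $bcs^{\rho-1}=1$ for some $1\le\rho\le m$, the parameters being otherwise generic. For $\pi(x)=(cx,c/x;s)_\rho$ we have
\[
\frac{\pi(sx)}{\pi(x)}=\frac{bc}s\,\frac{(1-sx/b)(1-sx/c)}{(1-bx)(1-cx)},
\]
and the denominator cancels against $\varphi_i$. So $D$ preserves the space of invariant multiples of $\prod_i\pi(x_i)$ of degree at most $m$ in each variable. This space is then spanned by Koornwinder polynomials. It has an element with leading term $\x^{(m^N)}$, so it contains $P_{(m^N)}$. Thus $P_{(m^N)}$ vanishes at $x_1=cs^j$ for $0\le j<\rho$. By continuity, this persists wherever $P_{(m^N)}$ is defined and $bcs^{\rho-1}=1$.

For odd $n$, take $m=hn$ and $\rho=(ln+1)/2\le m$. Then $s=\xi_c^{2/(ln)}$ and $bcs^{\rho-1}=1$. Hence, if $y\in(0,1)$ is a fraction with even numerator and odd denominator, $x_1=c_N\xi_c^y$ is one of these zeros for infinitely many $n$. Such points are dense between $c_N$ and $1/c_0$. By \eqref{eq:rates}, both $1-c_0$ and $1-c_N$ have the sign of $q-p$, so $1$ is interior to this interval.
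\end{proof}

The fugacities in Theorem~\ref{thm:false} are dense beyond $\xi_c$, but they form a countable set. We do not know whether \eqref{eq:conj} holds near $\x=\one$ for almost every $\xi>0$, and we have not treated convergence for the rates excluded by \eqref{eq:generic}.

\appendix

\section{Calculation of the matrix elements}\label{app}

For a polynomial $B$ in $a$ and $a^\dagger$, let $\langle B\rangle_z=\bbra wz^{\n}B\kket v/\omega(z)$. The oscillator relation and \eqref{eq:v} give the rules
\begin{equation}\label{eq:rules}
\begin{aligned}
\langle Baa^\dagger C\rangle_z&=t\langle Ba^\dagger aC\rangle_z+(1-t)\langle BC\rangle_z,\\
\langle Ba\rangle_z&=t_N\langle Ba^\dagger\rangle_z-\sigma_N\langle B\rangle_z,\\
\langle a^\dagger B\rangle_z&=t_0z^2\langle aB\rangle_z-\sigma_0z\langle B\rangle_z .
\end{aligned}
\end{equation}
The case of $\widetilde w,\widetilde v$ is obtained by setting $\sigma_i=t_i-1$.

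\begin{lemma}\label{lem:words}
If $(t_0t_Nz^2)_n\ne0$, these rules and $\langle1\rangle_z=1$ determine $\langle B\rangle_z$ for all words $B$ of length at most $n$. The product $(t_0t_Nz^2)_n\langle B\rangle_z$ is a polynomial in $z,t,t_0,t_N,\sigma_0,\sigma_N$. Moreover $\langle B\rangle_z>0$ whenever
\[
0<t<1,\qquad t_0,t_N,z>0,\qquad\sigma_0,\sigma_N<0,\qquad t_0t_Nz^2<1 .
\]
\end{lemma}

\begin{proof}
Let $B$ have length $n$. Move its last $a$ to the right end by the first rule, and remove it by the second. Repeating this expresses $\langle B\rangle_z$ as a monomial in $t,t_N$ times $\langle(a^\dagger)^n\rangle_z$, plus shorter words. The third rule, followed by the same reduction, gives
\[
(1-t_0t_Nt^{n-1}z^2)\langle(a^\dagger)^n\rangle_z=-\sigma_0z\langle(a^\dagger)^{n-1}\rangle_z+\text{further words of length less than }n.
\]
All the coefficients are polynomials in the parameters, and are non-negative in the stated region. The three claims follow by induction on $n$.
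\end{proof}

\end{document}
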